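\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\capacity}{\mathrm{cap}}
\newcommand{\gstand}{\mathring g}

\begin{document}

\title[Scalar flat singular Yamabe metrics]{A short proof of the capacity criterion for scalar flat singular Yamabe metrics on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a nonempty closed proper subset of the round sphere $\Sph^n$, $n\ge3$. A theorem of Karakhanyan states that $\Sph^n\setminus K$ carries a complete scalar flat conformal metric exactly when the Bessel capacity $\mathcal C_{1+\frac2n,\frac n2}(K)$ vanishes. We give a short proof which works directly from the definition of the capacity. Its tools are the Hopf--Rinow theorem, the Riesz decomposition and the differentiation of measures. The proof also shows that the capacity vanishes whenever there is a complete conformal metric of nonnegative scalar curvature.
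\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\gstand$ be the round metric on $\Sph^n$, $n\ge3$, and let $\Omega\subset\Sph^n$ be a nonempty open set with complement $K$. The singular Yamabe problem asks for a complete metric $g$ on $\Omega$ which is conformal to $\gstand$ and has constant scalar curvature $R(g)$. We consider the case $R(g)=0$. For $g=v^{\frac4{n-2}}\gstand$ the problem reads
\begin{equation}\label{eq:PDE}
\Delta_{\gstand}v=\frac{n(n-2)}4\,v,\quad v>0\quad\text{in }\Omega,
\qquad v^{\frac4{n-2}}\gstand\ \text{ is complete}.
\end{equation}
Integrating the equation shows that there is no solution if $\Omega=\Sph^n$, so we always assume $K\ne\emptyset$.

Schoen and Yau \cite{SY} discovered that a complete conformal metric with $R(g)\ge0$ restricts the Hausdorff dimension of $\partial\Omega$; for the sharp bound $\frac{n-2}2$, see Ma and Qing \cite{MQ}. Solutions of \eqref{eq:PDE} on complements of submanifolds of dimension at most $\frac{n-2}2$ were constructed in \cite{Del}, \cite{MM}, \cite{KN}. For arbitrary closed sets, Labutin \cite{Lab} solved the negative case by a Wiener type test, and Li and Zhang \cite{LZ} recently obtained existence in the positive case when $K$ has at least two points and dimension less than $\frac{n-2}2$.

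In the scalar flat case the answer is due to Karakhanyan \cite[Theorem~1.1]{Kar}; see \cite{Deng} for a recent application. It involves the Bessel capacity $\capacity=\mathcal C_{1+\frac2n,\frac n2}$, defined in Section~\ref{sec:2}. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}\label{thm:main}
Let $n\ge3$, let $\Omega$ be a nonempty open proper subset of $\Sph^n$, and put $K=\Sph^n\setminus\Omega$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ carries a complete metric $g$, conformal to $\gstand$, with $R(g)=0$;
\item[(ii)] $\capacity(K)=0$.
\end{itemize}
The equivalence remains true if $R(g)=0$ is replaced by $R(g)\ge0$ in \textup{(i)}.
\end{theorem}

We keep the plan of \cite{Kar}, which is to test completeness by the Wolff potential of a measure. The use of polar coordinates to find a short ray, and the lower bound for length in Section~\ref{sec:4}, also come from that paper. No result of \cite{Kar} is assumed, and our comparisons refer to its arXiv version. There are four simplifications.

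\begin{enumerate}
\item The Schoen--Yau dimension estimate is not needed. In \cite{Kar} it serves to find rays which avoid $K$. We let the ray meet $K$, and keep the part beyond the last intersection.

\item Martin kernels are not needed. An integration by parts with $e^{-\varepsilon u}$ shows that the Euclidean conformal factor $u$ is a Newtonian potential. That $u$ extends across $K$ as a potential is known, see \cite{SY}, \cite{MQ}. Completeness has to enter this step, since the bound $C|x-y|^{2-n}$ for Martin kernels used in \cite{Kar} fails for general domains, for instance for a ball.

\item The main integral estimate, proved in \cite{Kar} separately for $n=3$, $n=4$ and $n\ge5$, reduces to a single convolution inequality on $\Z$. The same computation compares the Wolff potential with the nonlinear potential that belongs to the capacity.

\item One minimization problem gives both directions of the criterion for vanishing capacity. No theorem of nonlinear potential theory is quoted, not even Wolff's inequality. This also avoids two steps of \cite{Kar} which need repair: the assertion that a measure on a set of zero capacity has finite energy, and the passage of a lower bound for potentials to a weak limit.
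\end{enumerate}

The ideas behind the last two items are classical. The pointwise comparison of the two potentials goes back to Havin and Maz'ya \cite{HM}. Summing extremal measures to get an infinite potential is the method of Evans \cite{Ev}. Minimizing the energy, and comparing an arbitrary measure on small balls with one of finite energy, are standard devices in \cite{HW} and \cite{AH}.

Section~\ref{sec:2} transfers the problem to $\R^n$ and proves the two facts about potentials that we need, Lemma~\ref{lem:compare} and Proposition~\ref{prop:cap}. In Section~\ref{sec:3} we derive (ii) from the existence of a complete metric with $R(g)\ge0$. In Section~\ref{sec:4} we construct a scalar flat metric from (ii).

\section{Background}\label{sec:2}

Throughout the paper
\[
\alpha=1+\frac2n,\qquad q=\frac n2,\qquad p=\frac2{n-2},
\]
so that
\begin{equation}\label{eq:exp}
pq=1+p,\qquad p(n-2)=2,\qquad p(n-\alpha)=\alpha+1<n.
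\end{equation}
Measures are nonnegative Borel measures, balls are closed, and $c,C$ are positive constants depending only on $n$.

\subsection{Reduction to $\R^n$}
Fix any $N\in\Omega$ and identify $\Sph^n\setminus\{N\}$ with $\R^n$ by stereographic projection. Then $K$ is a compact subset of $\R^n$. As in \cite{Kar}, condition (ii) refers to this compact set; the theorem shows that the choice of $N$ is immaterial.

On $D=\R^n\setminus K$, a conformal metric has the form $g=u^{2p}g_E$, where $g_E$ is the Euclidean metric and $u>0$ is smooth. Its length element is $u^p|dy|$, and
\[
R(g)=-\frac{4(n-1)}{n-2}\,u^{-\frac{n+2}{n-2}}\Delta u.
\]
The metric extends smoothly over $N$ if and only if the Kelvin transform $|y|^{2-n}u(y/|y|^2)$ extends to a smooth positive function near $y=0$. In that case
\begin{equation}\label{eq:decay}
u(y)=O(|y|^{2-n})\qquad\text{as }|y|\to\infty.
\end{equation}

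\subsection{Capacity and potentials}
Let $G$ be the Bessel kernel of order $\alpha$, whose Fourier transform is $(1+|\xi|^2)^{-\alpha/2}$. It is positive, radial, integrable and continuous away from the origin, and
\begin{equation}\label{eq:G}
G(y)\le C|y|^{\alpha-n}\ \text{ for all }y,\qquad
G(y)\ge c|y|^{\alpha-n}\ \text{ for }|y|\le1,
\end{equation}
see \cite[Section~1.2]{AH}. By definition,
\[
\capacity(K)=\inf\left\{\int_{\R^n}\psi^q\,dy:\ \psi\ge0,\ \ G*\psi\ge1\text{ on }K\right\}.
\]
The Newtonian, nonlinear and (dyadic) Wolff potentials of a measure $\mu$ are
\begin{gather*}
U^\mu(x)=\int\frac{d\mu(z)}{|x-z|^{n-2}},\qquad
\V^\mu=G*(G*\mu)^p,\\
\W^\mu(x)=\sum_{j\in\Z}2^{-j}\mu\bigl(B(x,2^j)\bigr)^p.
\end{gather*}
If $\mu$ is finite, the last series converges as $j\to+\infty$, so only small balls decide whether $\W^\mu(x)$ is finite. When the center $x$ is fixed we write
\[
B_j=B(x,2^j),\qquad A_j=B_j\setminus B_{j-1}.
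\]

\begin{lemma}\label{lem:compare}
Let $\mu$ be a finite measure on $\R^n$ and $x\in\R^n$. Then $\V^\mu(x)$ is finite if and only if $\W^\mu(x)$ is finite. Moreover,
\begin{equation}\label{eq:rays}
\int_{\R^n}\frac{U^\mu(y)^p}{|x-y|^{n-1}}\,dy\le C\,\W^\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
We may take $x=0$. For $j<0$, \eqref{eq:G} gives $G\ge c2^{j(\alpha-n)}$ and $G*\mu\ge c2^{j(\alpha-n)}\mu(B_j)$ on $A_j$. Hence, by \eqref{eq:exp},
\[
\V^\mu(0)\ge c\sum_{j<0}2^{j\alpha}\bigl(2^{j(\alpha-n)}\mu(B_j)\bigr)^p
=c\sum_{j<0}2^{-j}\mu(B_j)^p.
\]
So $\W^\mu(0)$ is finite if $\V^\mu(0)$ is.

Now suppose $\W^\mu(0)<\infty$; in particular $\mu(\{0\})=0$. Both remaining assertions follow from
\begin{equation}\label{eq:key}
\int_{\R^n}|y|^{\gamma-n}F(y)^p\,dy\le C\,\W^\mu(0),
\qquad F(y)=\int\frac{d\mu(z)}{|y-z|^a},
\end{equation}
for the two pairs $(\gamma,a)=(\alpha,n-\alpha)$ and $(1,n-2)$. Each pair satisfies $\gamma\ge1$, $a<n$ and $ap=\gamma+1<n$. Put $s=\max(1,p)$, so that $as<n$. For $z\in A_j$ we have
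\[
\left(\frac1{|A_k|}\int_{A_k}|y-z|^{-as}\,dy\right)^{1/s}\le C\,2^{-a\max(j,k)}.
\]
Indeed, if $|j-k|\ge2$ then $|y-z|\ge2^{\max(j,k)-2}$ on $A_k$, and otherwise $A_k\subset B(z,2^{k+2})$. Set $b_j=2^{-j/p}\mu(B_j)$. By the inequalities of H\"older and Minkowski,
\begin{align*}
\left(\int_{A_k}|y|^{\gamma-n}F^p\,dy\right)^{1/p}
&\le C\,2^{k\gamma/p}\left(\frac1{|A_k|}\int_{A_k}F^s\,dy\right)^{1/s}\\
&\le C\sum_j2^{k\gamma/p-a\max(j,k)}\mu(A_j)
\le C\sum_j2^{-|j-k|/p}\,b_j.
\end{align*}
The last step uses $k\gamma+j-(\gamma+1)\max(j,k)\le-|j-k|$. Convolution with $(2^{-|j|/p})_{j\in\Z}$ is bounded on $\ell^p(\Z)$: for $p\ge1$ by Young's inequality, and for $p<1$ because $t\mapsto t^p$ is subadditive. Taking $p$-th powers and summing over $k$, we bound the left side of \eqref{eq:key} by $C\sum_jb_j^p=C\,\W^\mu(0)$.
\end{proof}

In the next proof we use the differentiation theorem \cite[Theorem~2.12]{Mat}: for Radon measures $\mu,\nu$ on $\R^n$, the ratio $\mu(B(x,r))/\nu(B(x,r))$ has a finite limit as $r\to0$ for $\nu$-almost every $x$.

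\begin{prop}\label{prop:cap}
Let $K\subset\R^n$ be compact and nonempty. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $\capacity(K)=0$, and some probability measure $\mu$ on $K$ has $\W^\mu=\infty$ at every point of $K$.
\item[(b)] $\capacity(K)>0$, and every finite measure $\mu$ on $\R^n$ has $\W^\mu<\infty$ at some point of $K$.
\end{itemize}
\end{prop}

\begin{proof}
For $m=1,2,\dots$ the kernel $G_m=\min(G,m)$ is bounded, continuous and integrable. The energy
\[
E_m(\mu)=\int_{\R^n}(G_m*\mu)^{1+p}\,dy
\]
is therefore finite and positive on the probability measures on $K$. By Fatou's lemma it is weakly lower semicontinuous, so it attains its minimum $e_m>0$ at some $\mu_m$. The sequence $e_m$ is nondecreasing.

Put $\psi_m=(G_m*\mu_m)^p$. For $x\in K$, the derivative of $E_m((1-t)\mu_m+t\delta_x)$ at $t=0^+$ equals $(1+p)\bigl(G_m*\psi_m(x)-e_m\bigr)$, and it is nonnegative. Together with $pq=1+p$, this gives
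\begin{equation}\label{eq:EL}
\V^{\mu_m}\ge G*\psi_m\ge e_m\ \text{ on }K,\qquad\int_{\R^n}\psi_m^q\,dy=e_m.
\end{equation}

Suppose first that $e_m\to\infty$. Testing with $\psi_m/e_m$ gives $\capacity(K)\le e_m^{1-q}\to0$. Choose $m_i$ with $e_{m_i}\ge4^{ip}$ and let $\mu=\sum_{i\ge1}2^{-i}\mu_{m_i}$. By \eqref{eq:EL}, $\V^\mu\ge2^{-ip}e_{m_i}\ge2^{ip}$ on $K$ for every $i$. Thus $\V^\mu=\infty$ on $K$, and Lemma~\ref{lem:compare} yields (a).

Suppose instead that $e_m\le M$ for all $m$, and let $\nu$ be a weak limit of a subsequence of $\mu_m$. Since $E_l(\mu_m)\le M$ for $l\le m$, we have $E_l(\nu)\le M$ for every $l$. By Tonelli's theorem and monotone convergence,
\begin{equation}\label{eq:energy}
\int\V^\nu\,d\nu=\int_{\R^n}(G*\nu)^{1+p}\,dy\le M.
\end{equation}
The exponents $q$ and $1+p$ are conjugate. So if $\psi\ge0$ and $G*\psi\ge1$ on $K$, then
\[
1\le\int G*\psi\,d\nu=\int_{\R^n}\psi\,(G*\nu)\,dy\le M^{\frac1{1+p}}\|\psi\|_{L^q},
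\]
whence $\capacity(K)>0$. Also, \eqref{eq:energy} and Lemma~\ref{lem:compare} show that $\W^\nu<\infty$ $\nu$-almost everywhere. Given a finite measure $\mu$, the differentiation theorem then provides a point $x\in K$ at which $\W^\nu(x)<\infty$ and $\mu(B(x,r))/\nu(B(x,r))$ stays bounded as $r\to0$. At this point $\W^\mu(x)<\infty$, which proves (b).
\end{proof}

\subsection{Divergent curves}
A $C^1$ curve defined on a half-open interval is \emph{divergent} if it eventually stays outside each compact set. A Riemannian manifold is complete if and only if all its divergent curves have infinite length. Indeed, on a connected complete manifold closed bounded sets are compact by the Hopf--Rinow theorem \cite[Chapter~7]{dC}, so a curve of finite length cannot diverge. Conversely, a geodesic which ceases to exist in finite time is divergent and has finite length.

\section{Proof of $(i)\Rightarrow(ii)$: a complete metric forces $\capacity(K)=0$}\label{sec:3}

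Let $g=u^{2p}g_E$ be complete on $\Omega$. We assume only that $R(g)\ge0$, that is, $\Delta u\le0$ in $D$. Replacing $\Omega$ by its component containing $N$ preserves completeness and can only enlarge $K$. So we may assume that $\Omega$ is connected.

We recall three classical facts \cite[Chapters~3 and~4]{AG}.
\begin{itemize}
\item A locally integrable $w$ with $\Delta w\le0$ in the sense of distributions agrees almost everywhere with a superharmonic function, whose value at each point is the limit of the averages of $w$ over shrinking balls.
\item An increasing limit of superharmonic functions on $\R^n$ is superharmonic unless it is identically infinite.
\item A nonnegative superharmonic function on $\R^n$ has the form $U^\mu+\text{const}$, with a nonnegative constant (the Riesz decomposition).
\end{itemize}

\begin{lemma}\label{lem:rep}
There is a finite measure $\mu$ on $\R^n$ such that $u=U^\mu$ in $D$.
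\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $h=e^{-\varepsilon u}$ in $D$ and $h=0$ on $K$. Then $\Delta h\ge|\nabla h|^2/h$ in $D$. We claim that $\Delta h\ge0$ in all of $\R^n$, in the sense of distributions.

For $T>0$ let $\eta=\bigl(1-\operatorname{dist}_g(N,\cdot)/T\bigr)_+$. By completeness $\eta$ has compact support in $\Omega$, so it vanishes near $K$. It is locally Lipschitz, $|\nabla\eta|\le u^p/T$ almost everywhere in $D$, and $\eta\uparrow1$ in $D$ as $T\to\infty$. For $0\le\varphi\in C_c^\infty(\R^n)$, integration by parts gives
\begin{align*}
\int_D\eta^2h\,\Delta\varphi
&=\int_D\varphi\,\bigl(\eta^2\Delta h+2\eta\,\nabla\eta\cdot\nabla h\bigr)
-2\int_D\eta h\,\nabla\eta\cdot\nabla\varphi\\
&\ge-\int_Dh\,\bigl(\varphi|\nabla\eta|^2+2|\nabla\eta||\nabla\varphi|\bigr),
\end{align*}
where we used $\eta^2|\nabla h|^2/h+2\eta\,\nabla\eta\cdot\nabla h\ge-h|\nabla\eta|^2$. The functions $e^{-\varepsilon u}u^p$ and $e^{-\varepsilon u}u^{2p}$ are bounded, so the last integral tends to zero as $T\to\infty$. Hence $\int_{\R^n}h\,\Delta\varphi\ge0$, as claimed.

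It follows that $(1-h)/\varepsilon$ agrees almost everywhere with a nonnegative superharmonic function on $\R^n$, equal to $(1-e^{-\varepsilon u})/\varepsilon$ in $D$. As $\varepsilon\downarrow0$, these functions increase to a superharmonic function which equals $u$ in $D$. Thus $u=U^\mu+\text{const}$ in $D$. By \eqref{eq:decay} the constant is zero, and Fatou's lemma gives
\[
\mu(\R^n)\le\liminf_{|y|\to\infty}|y|^{n-2}u(y)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(i)\Rightarrow(ii)$ in Theorem~\ref{thm:main}]
Suppose $\capacity(K)>0$, and let $\mu$ be as in Lemma~\ref{lem:rep}. By Proposition~\ref{prop:cap}, $\W^\mu(x)<\infty$ for some $x\in K$. In polar coordinates centered at $x$, \eqref{eq:rays} says that
\[
\int_{\Sph^{n-1}}\int_0^\infty U^\mu(x+r\omega)^p\,dr\,d\omega<\infty.
\]
Choose $\omega$ for which the inner integral is finite. Since $K$ is compact and contains $x$, there is a largest $r_0\ge0$ with $x+r_0\omega\in K$. The segment $\{x+r\omega:\ r_0<r\le r_0+1\}$ lies in $D$ and has finite $g$-length. As $r\downarrow r_0$ it tends to a point of $K$, so it is divergent in $\Omega$. This contradicts completeness.
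\end{proof}

\section{Proof of $(ii)\Rightarrow(i)$: $\capacity(K)=0$ yields a complete metric}\label{sec:4}

\begin{proof}[Proof of $(ii)\Rightarrow(i)$ in Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cap} there is a probability measure $\mu$ on $K$ with $\W^\mu=\infty$ on $K$. The function $u=U^\mu$ is positive and harmonic in $D$. Its Kelvin transform
\[
\int_K\bigl(1-2y\cdot z+|y|^2|z|^2\bigr)^{\frac{2-n}2}\,d\mu(z)
\]
is smooth and positive near $y=0$. Hence $g=u^{2p}g_E$ defines a smooth scalar flat metric on $\Omega$, conformal to $\gstand$.

Consider a divergent curve in $\Omega$. Since $\Sph^n$ is compact, the curve accumulates at some $x\in K$. Take the balls $B_j$ and the annuli $A_j$ centered at $x$, and choose $j_0$ so that the curve starts outside $B_{j_0}$. For every $j\le j_0$ the curve crosses $A_j$, so its part in $A_j$ has Euclidean length at least $2^{j-1}$. If $y\in A_j$ and $z\in B_j$, then $|y-z|\le2^{j+1}$. Since $p(n-2)=2$, it follows that
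\[
u^p\ge2^{-2(j+1)}\mu(B_j)^p\qquad\text{on }A_j\cap D.
\]
The annuli are disjoint, so the $g$-length of the curve is at least
\[
\frac18\sum_{j\le j_0}2^{-j}\mu(B_j)^p.
\]
This sum is infinite because $\W^\mu(x)=\infty$. Therefore $g$ is complete.
\end{proof}

\end{document}
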